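\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gaps between squarefree polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmon and Entin proved that, over a fixed finite field of characteristic $p$, an interval of polynomials of degree $n$ contains a squarefree polynomial once its length is large compared with $(n/\log n)^p$. We replace the exponent $p$ by $2$ in every characteristic. Taken over all finite fields, the longest interval with at least two free coefficients and no squarefree member turns out to have length of exact order $n^2$. We also prove a corresponding upper bound for $r$-free polynomials, and a square-root saving in Poonen's theorem on squarefree values of polynomials in any number of variables.
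\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A classical problem asks for the largest gap between consecutive squarefree integers up to $X$. Erd\H{o}s \cite{Erd51} showed that gaps of order $\log X/\log\log X$ occur. The known upper bounds are powers of $X$ \cite{FT92,Pan26}, and the $abc$ conjecture would give $X^{\varepsilon}$ \cite{Gra98}.

Much more is known in the ring $A=\bF_q[t]$, where $q$ is a power of a prime $p$. Write $A_m$ for the set of polynomials of degree less than $m$. If $f\in A$ has degree $n\geq m$, we call $f+A_m$ an \emph{interval} of \emph{length} $H=q^m$. The degree $n$ plays the role of $\log X$. Squarefree polynomials in such intervals have been studied in two regimes:
\begin{enumerate}[label=(\arabic*)]
\item The field is large. Keating and Rudnick \cite{KR16} showed that, for $2\leq m<n$, every interval contains a squarefree polynomial once $q$ is sufficiently large in terms of $n$.
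\item The field is fixed. Carmon and Entin \cite{CE21} showed that an interval contains the expected proportion of squarefree polynomials provided that
\begin{equation}
\label{eqn:CE}
    H\big/(n/\log n)^{p}\longrightarrow\infty.
\end{equation}
In the other direction, there are intervals of length $H\gg n/\log n$ with no squarefree member \cite{CE21,KMP23}.
\end{enumerate}

The exponent in \eqref{eqn:CE} comes from a method of Poonen \cite{Poo03}, which varies a polynomial by $p$-th powers in order to keep its derivative fixed. Only one coefficient in every $p$ can be used in this way. Carmon and Entin point out that it is peculiar for the characteristic to matter so much. Our first result removes it, and determines the order of the largest gap when the field is allowed to vary.

\begin{thm}
\label{thm:gap}
Let $q$ be a power of a prime $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{gap:upper} Let $f\in A$ have degree $n$ and let $2\leq m\leq n$. If $f+A_m$ contains no squarefree polynomial, then
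$$
    q^{\lceil m/2\rceil}\leq 1000\,\frac{n}{m}.
$$
\item\label{gap:lower} If $q$ is an odd power of $p$, then there is a monic $f\in A$ of degree less than $p^5q$ such that $f+A_2$ contains no squarefree polynomial.
\end{enumerate}
\end{thm}

Part \ref{gap:upper} gives $H\leq (500n)^2$, while part \ref{gap:lower} with $p=2$ gives intervals with $H\geq (n/32)^2$ for $q=2,8,32,\dots$. Thus, among all finite fields, all degrees at most $n$ and all $m\geq2$, the greatest length of an interval with no squarefree member has exact order $n^2$. The same holds among the fields of any one characteristic. The case $m=1$ has to be excluded, because every member of $t^p+\bF_q$ is a $p$-th power.

\begin{rmk}
Treating the cases $H\geq n$ and $H<n$ separately, one deduces from part \ref{gap:upper} that
$$
    H\leq 10^6\,(n/\log_q n)^2 .
$$
For a fixed field of odd characteristic this lowers the best known exponent from $p$ to $2$. For a fixed field of characteristic $2$ it matches the known bound. We do not determine the order of the largest gap over a \emph{fixed} field, which now lies between $n/\log n$ and its square.
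\end{rmk}

Our second result concerns \emph{$r$-free} polynomials, that is, those not divisible by the $r$-th power of any nonconstant polynomial. Kumchev, McNew and Park \cite[Theorem~2]{KMP23} proved that, for fixed $q$ and large $n$, an interval contains an $r$-free polynomial if
$$
    H>(n/\log_qn)^{1/\theta},\qquad \theta=1-(p-c+1)p^{-b-1},
$$
where $cp^b$ is the leading term of $r$ in base $p$. For example, $1/\theta=p/(r-1)$ when $r\leq p$.

\begin{thm}
\label{thm:rfree}
Let $r\geq2$ and $m\geq1$. Let $f,Q\in A$ be nonzero and coprime, with $n=\deg f\geq m+\deg Q$. If $f+QA_m$ contains no $r$-free polynomial, then
$$
    q^{m-\lceil m/r\rceil}\leq 20r^4\,\frac{n}{m}.
$$
\end{thm}

For fixed $q$ and $r$, gaps between $r$-free polynomials are therefore $O\big((n/\log n)^{r/(r-1)}\big)$. The exponent $r/(r-1)$ is strictly smaller than $1/\theta$ unless $r$ is a power of $p$, in which case the two agree. The theorem also shows that every invertible class modulo a nonconstant $Q$ contains an $r$-free polynomial of degree at most $\deg Q+\frac{r}{r-1}\log_q\deg Q+O_r(1)$. Theorems~\ref{thm:gap} and \ref{thm:rfree} are proved in Section~\ref{sect:gaps}.

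The last part of the paper deals with values of a squarefree polynomial $F\in\bF_q[t,y_1,\dots,y_N]$. Throughout, $P$ denotes a \emph{prime} of $A$, meaning a monic irreducible polynomial, and $|d|=q^{\deg d}$. Let $\rho(d)$ be the number of zeros of $F$ in $(A/d)^N$, and put
$$
    c_F=\prod_P\left(1-\frac{\rho(P^2)}{|P|^{2N}}\right).
$$
Following work of Ramsay \cite{Ram92}, Poonen \cite{Poo03} proved that $F$ takes squarefree values with density $c_F$. In the quantitative versions of his argument \cite{Lan15,CE21}, the estimate for large primes saves a factor of about $q^{m/p}$ in a box of side $q^m$. We obtain a square-root saving for every $F$, in boxes placed anywhere.

\begin{thm}
\label{thm:values}
Fix $q$ and a squarefree $F\in\bF_q[t,y_1,\dots,y_N]$. Let $1\leq m\leq n$, let $f_1,\dots,f_N\in A$ have degree at most $n$, and let $\sigma$ be the proportion of $a\in\prod_i(f_i+A_m)$ for which $F(a)$ is squarefree. Then
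$$
    \sigma=c_F+O\big(n\,m^Kq^{-m/2}\big),
$$
where $K$ and the implied constant depend only on $q$ and $F$. Moreover, $\sigma\to c_F$ whenever $n\geq2$ and $q^m/(n/\log n)^2\to\infty$.
\end{thm}

The last assertion is the short interval theorem of \cite{CE21} with $p$ replaced by $2$. In one variable, the first assertion shows that $F(a)$ is squarefree for $c_Fq^m+O(m^{K+1}q^{m/2})$ polynomials $a\in A_m$, whatever the degree of $F$. We prove Theorem~\ref{thm:values} in Section~\ref{sect:values}, where we also treat prime arguments.

All the upper bounds rest on an estimate for the number of polynomials whose graphs are tangent to a given curve. We establish it first, in Section~\ref{sect:tangency}.

\section{Polynomial graphs tangent to a curve}
\label{sect:tangency}

Let $G\in\bF_q[t,y]$ and write $G_y=\partial G/\partial y$. A multiple root $x$ of $G(t,a(t))$ with $G_y(x,a(x))\neq0$ is a point where the graph of $a$ is tangent to the curve $G=0$. The following bound counts such tangencies at points of large degree.

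\begin{prop}
\label{prop:tangency}
Let $r\geq2$ and $s\geq1$, and suppose that $\deg_tG\leq n$ and $\deg_yG\leq k$. Let $\cT$ be the set of pairs $(a,x)\in A_{rs}\times\overline{\bF}_q$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{T:degree} $[\bF_q(x):\bF_q]\geq s$,
\item\label{T:smooth} $G_y(x,a(x))\neq0$, and
\item\label{T:order} $G(t,a(t))$ is nonzero and vanishes to order at least $r$ at $x$.
\end{enumerate}
Then $\#\cT\leq 3r^3k(n+s)q^s$.
\end{prop}

\subsection{Strategy for proving Proposition~\ref{prop:tangency}}

Since $a$ and $G$ have coefficients in $\bF_q$, a tangency at $x$ forces one at every conjugate of $x$. Contact of order $r$ at $s$ conjugates already determines $a$ by Hermite interpolation. The condition at $x$ itself then becomes an equation for the point $(x,a(x))$ from which $a$ has been eliminated. This equation has degree of order $q^s$, although there are $q^{rs}$ candidates for $a$. We show that it does not hold identically on the curve and apply B\'ezout's theorem.

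Determinants whose rows are Frobenius twists of one another are familiar from the method of St\"ohr and Voloch \cite{SV86}. Asgarli, Duan and Lai \cite[\S3.1 and \S4.2]{ADL24} bound the number of $\bF_q$-lines tangent to a plane curve by intersecting the curve with a minor of this kind. That is essentially the case $r=2$, $s=1$ of our argument. A square-root saving for tangencies also appears in the work of Ellenberg, Solymosi and Zahl \cite{ESZ16}, for curves of bounded degree whose number is limited in terms of the characteristic.

\subsection{Derivatives along a branch}

We may assume that $G_y\neq0$, since otherwise $\cT$ is empty. Suppose that $G(x,w)=0$ and $G_y(x,w)\neq0$. There is a unique power series $\eta\in\overline{\bF}_q[[t-x]]$ with $\eta(x)=w$ and $G(t,\eta)=0$, which we call the \emph{branch} through $(x,w)$. Let $D^{(j)}$ be the Hasse derivatives, defined by $h(t+\epsilon)=\sum_jD^{(j)}h\cdot\epsilon^j$. Note that $D^{(j)}$ lowers the order of vanishing at $x$ by at most $j$.

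\begin{lemma}
\label{lem:derivatives}
For each $j\geq1$ there is $U_j\in\bF_q[t,y]$, with $\deg_tU_j\leq(2j-1)n$ and $\deg_yU_j\leq(2j-1)k$, such that every branch $\eta$ satisfies
$$
    D^{(j)}\eta=\frac{U_j(t,\eta)}{G_y(t,\eta)^{2j-1}}.
$$
\end{lemma}

\begin{proof}
Write $G(t+\epsilon,y+\delta)=\sum G_{u,v}(t,y)\epsilon^u\delta^v$, so that $G_{0,1}=G_y$. The coefficient of $\epsilon^j$ in the identity $G(t+\epsilon,\eta(t+\epsilon))=0$ gives
$$
    G_y(t,\eta)\,D^{(j)}\eta=-\sum G_{u,v}(t,\eta)\,D^{(j_1)}\eta\cdots D^{(j_v)}\eta .
$$
The sum runs over $u,v\geq0$ with $2u+v\geq2$ and over $j_1,\dots,j_v\geq1$ with $u+j_1+\dots+j_v=j$. Every $j_i$ is smaller than $j$, so we can define recursively
$$
    U_j=-\sum G_{u,v}\,G_y^{2u+v-2}\,U_{j_1}\cdots U_{j_v}.
$$
By induction, $U_j$ satisfies the required identity and is a sum of products of $2j-1$ of the polynomials $G_{u,v}$. The degree bounds follow.
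\end{proof}

\subsection{Proof of Proposition~\ref{prop:tangency}}

Put $Y_0=y$ and $Y_j=U_j/G_y^{2j-1}$ for $j\geq1$. For $0\leq j<r$ consider the row vector
$$
    \mathbf v_j=\big(D^{(j)}1,\ D^{(j)}t,\ \dots,\ D^{(j)}t^{rs-1},\ Y_j\big).
$$
We write $\mathbf v^{[i]}$ for the vector obtained by raising each entry of $\mathbf v$ to the power $q^i$. Let $i_0\geq1$ be the least integer with $q^{i_0}>r$. Define $\Delta\in\bF_q[t,y,G_y^{-1}]$ to be the determinant of the square matrix of size $rs+1$ with rows
$$
    \mathbf v_0\qquad\text{and}\qquad
    \mathbf v_j^{[i]}\quad(0\leq j<r,\quad i_0\leq i<i_0+s).
$$

\begin{lemma}
\label{lem:order}
Let $(a,x)\in\cT$, let $\eta$ be the branch through $(x,a(x))$, and let $\nu=\ord_xG(t,a(t))$. Then
$$
    \ord_x(\eta-a)=\ord_x\Delta(t,\eta)=\nu .
$$
\end{lemma}

\begin{proof}
Put $z=\eta-a$. We can write $G(t,\eta)-G(t,a)$ as $z$ times a power series whose value at $x$ is $G_y(x,a(x))\neq0$. Hence $\ord_xz=\nu$, and $r\leq\nu<\infty$ by \ref{T:order}.

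Substitute $y=\eta$ in the matrix. Subtract from the last column the linear combination of the other columns given by the coefficients of $a$. These coefficients lie in $\bF_q$, so the entries of the last column become $z$ and $(D^{(j)}z)^{q^i}$. Expansion along this column yields
\begin{equation}
\label{eqn:expansion}
    \Delta(t,\eta)=Wz+\sum_{i,j}W_{ij}\,(D^{(j)}z)^{q^i},\qquad W,\,W_{ij}\in\bF_p[t].
\end{equation}
Up to sign, $W(x)$ is the determinant of the linear map
$$
    h\longmapsto\big(D^{(j)}h(x^{q^i})\big)_{0\leq j<r,\ i_0\leq i<i_0+s}
$$
on polynomials over $\overline{\bF}_q$ of degree less than $rs$. The $s$ points $x^{q^i}$ are distinct by \ref{T:degree}, so a polynomial in the kernel has $rs$ roots counted with multiplicity and must be zero. Thus $W(x)\neq0$, and the first term of \eqref{eqn:expansion} has order $\nu$. Every other term has order at least
$$
    q^{i_0}(\nu-r+1)>r(\nu-r+1)=\nu+(r-1)(\nu-r)\geq\nu .
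$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangency}]
The map $(a,x)\mapsto(x,a(x))$ is injective on $\cT$. Indeed, if $(a,x)$ and $(a^*,x)$ have the same image, then $a$ and $a^*$ agree with the same branch modulo $(t-x)^r$. Hence $a-a^*$ is divisible by the $r$-th power of the minimal polynomial of $x$. This power has degree at least $rs$, so $a=a^*$.

Let $E=q^{i_0+s-1}$, which is at most $rq^s$ by the choice of $i_0$, and put
$$
    \Psi=G_y^{(2r-3)E}\Delta .
$$
By Lemma~\ref{lem:derivatives}, multiplying an entry of the last column by $G_y^{(2r-3)E}$ gives a polynomial of degree at most $2rEn$ in $t$ and at most $2rEk$ in $y$. The exponents $q^i$ have sum at most $2E$, so the corresponding cofactors are polynomials in $t$ of degree at most $rs(1+2rE)\leq3r^2sE$. Therefore $\Psi\in\bF_q[t,y]$, with
$$
    \deg_t\Psi\leq2rEn+3r^2sE,\qquad \deg_y\Psi\leq2rEk .
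$$

Let $(a,x)\in\cT$. By \ref{T:smooth}, exactly one component of the curve $G=0$ passes through $(x,a(x))$. By Lemma~\ref{lem:order}, $\Psi$ vanishes at this point but not on the whole component. So $(x,a(x))$ is an isolated common zero of $G$ and $\Psi$, and it remains a common zero after both are divided by their greatest common divisor. B\'ezout's theorem on $\bP^1\times\bP^1$ now gives
$$
    \#\cT\leq n\cdot2rEk+k\,(2rEn+3r^2sE)\leq3r^2kE(n+s)\leq3r^3k(n+s)q^s .\qedhere
$$
\end{proof}

A prime $P$ has $\deg P$ distinct roots, each of degree $\deg P$ over $\bF_q$. We can therefore restate the proposition as follows.

\begin{cor}
\label{cor:tangency}
In the notation of Proposition~\ref{prop:tangency}, consider the pairs $(a,P)$ with
$$
    a\in A_{rs},\qquad \deg P\geq s,\qquad G(t,a)\neq0,\qquad P^r\mid G(t,a),\qquad P\nmid G_y(t,a).
$$
The sum of $\deg P$ over these pairs is at most $3r^3k(n+s)q^s$.
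\end{cor}

\section{Existence of power-free polynomials in short intervals}
\label{sect:gaps}

We first prove Theorem~\ref{thm:rfree}, which contains Theorem~\ref{thm:gap}\ref{gap:upper} for even $m$. We then treat odd $m$, and finally construct the intervals in Theorem~\ref{thm:gap}\ref{gap:lower}.

\subsection{Proof of Theorem~\ref{thm:rfree}}

\begin{lemma}
\label{lem:small}
Under the hypotheses of Theorem~\ref{thm:rfree}, suppose that $f+QA_m$ has no $r$-free member. Then at least $0.3\,q^m$ of its members are divisible by $P^r$ for some prime $P\nmid Q$ with $\deg P>m/r$.
\end{lemma}

\begin{proof}
A prime factor of $Q$ divides no member. If $P\nmid Q$ and $\deg P\leq m/r$, then $P^r$ divides exactly $q^m|P|^{-r}$ members. There are at most $q^j/j$ primes of degree $j$, so
$$
    \sum_P|P|^{-r}\leq\sum_{j\geq1}\frac{1}{jq^j}\leq\log2<0.7 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rfree}]
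Apply Corollary~\ref{cor:tangency} with $G=f+Qy$, $k=1$ and $s=\lceil m/r\rceil\leq n$. We have $A_m\subset A_{rs}$, and $f+Qa$ has degree $n$ for every $a\in A_m$. Each member provided by Lemma~\ref{lem:small} contributes at least $m/r$ to the sum in the corollary. Hence
$$
    0.3\,q^m\cdot\frac mr\leq3r^3(n+s)q^s\leq6r^3nq^s ,
$$
which rearranges to $q^{m-s}\leq20r^4n/m$.
\end{proof}

\subsection{Intervals with an odd number of free coefficients}

For $r=2$ and odd $m$, Theorem~\ref{thm:rfree} falls short of Theorem~\ref{thm:gap}\ref{gap:upper} by a factor of $q$. We recover this factor by also using the derivative at the point $x$ itself.

\begin{lemma}
\label{lem:odd}
Suppose that $p$ is odd. Let $m=2s+1\geq3$, and let $f$ have degree $n\geq m$. The number of $z\in f+A_m$ having a prime factor of degree at least $s+1$ with multiplicity exactly $2$ is at most $(n+8s)q^s/(s+1)$.
\end{lemma}

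\begin{proof}
Let $\mathbf w=(1,t,\dots,t^{2s},f)$, and let $\mathbf w'$ be its derivative. Let $\Delta^*\in A$ be the determinant with the $2s+2$ rows $\mathbf w^{[i]}$ and $(\mathbf w')^{[i]}$, where $0\leq i\leq s$. Expanding along the last column shows that $\deg\Delta^*\leq nq^s+8sq^s$.

Let $z$ and its prime factor $P$ be as in the statement, and let $x$ be a root of $P$. Column operations over $\bF_q$ allow us to replace $f$ by $z$ in $\Delta^*$. Since $p$ is odd, the entry $z'$ of the last column has a simple zero at $x$. All other entries of that column vanish to order at least $2$. Up to sign, the cofactor of $z'$ at $x$ is the determinant of the map
$$
    h\longmapsto\big(h(x),\ h(x^q),\ h'(x^q),\ \dots,\ h(x^{q^s}),\ h'(x^{q^s})\big)
$$
on polynomials of degree at most $2s$. It is nonzero because $x,x^q,\dots,x^{q^s}$ are distinct. Hence $\Delta^*$ has a simple zero at $x$. In particular, $\Delta^*\neq0$ and $P\mid\Delta^*$.

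There are thus at most $\deg\Delta^*/(s+1)$ choices for $P$. Each determines $z$, since $\deg P^2>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\ref{gap:upper}]
For even $m$, Theorem~\ref{thm:rfree} with $r=2$ and $Q=1$ gives $q^{m/2}\leq320\,n/m$. Now let $m=2s+1$ with $s\geq1$. By Lemma~\ref{lem:small}, at least $0.3\,q^m$ members of $f+A_m$ have a repeated prime factor $P$ of degree at least $s+1$.

\smallskip
\noindent\textbf{Case ($p$ odd).}
Lemma~\ref{lem:odd} counts the members in which such a $P$ has multiplicity $2$. For higher multiplicities we apply Corollary~\ref{cor:tangency} with $G=f+y$ and $r=3$, noting that $A_m\subset A_{3s}$. Since $s<n/2$ and $s+1>m/2$, we obtain
$$
    0.3\,q^m\leq\frac{(n+8s)+81(n+s)}{s+1}\,q^s\leq254\,\frac nm\,q^s .
$$
Hence $q^{s+1}\leq1000\,n/m$.

\smallskip
\noindent\textbf{Case ($p=2$).}
Here the derivative argument of \cite[\S2.2]{KMP23} suffices. Differentiation on $A_m$ has a kernel of size $q^{s+1}$ and an image of size $q^s$. So at most $q^{s+1}$ members $z$ have $z'=0$, and $z'$ takes at most $q^s$ nonzero values. Each nonzero value has at most $n/(s+1)$ prime factors $P$ of degree at least $s+1$. A repeated prime factor of $z$ divides $z'$, and each such $P^2$ divides at most one member. Therefore
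$$
    0.3\,q^m\leq q^{s+1}+\frac{n}{s+1}\,q^s .
$$
If $q^s\geq8$, the first term on the right is at most $q^m/8$, and we get $q^{s+1}\leq12\,n/m$. Otherwise $q^s\leq4$, so $q^{s+1}\leq16\leq16\,n/m$.
\end{proof}

\subsection{Long intervals without squarefree polynomials}

Put $\ell=p^2$. The Dickson invariants \cite{Dic11} are the polynomials $c_0,c_1\in\bF_p[X,Y]$ determined by
\begin{equation}
\label{eqn:dickson}
    \prod_{\alpha,\beta\in\bF_\ell}(Z-\alpha X-\beta Y)=Z^{\ell^2}-c_1(X,Y)Z^\ell+c_0(X,Y)Z .
\end{equation}
Explicitly,
$$
    c_0=(XY^\ell-X^\ell Y)^{\ell-1},\qquad
    c_1=\frac{XY^{\ell^2}-X^{\ell^2}Y}{XY^\ell-X^\ell Y}.
$$
Define $g_0(t)=c_0(t,t^q)$ and $g_1(t)=c_1(t,t^q)$. These are monic polynomials of degrees $(\ell-1)(\ell q+1)$ and $(\ell-1)\ell q$, respectively. The next lemma says that the curve they parametrize passes through every $\bF_q$-point of the affine plane.

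\begin{lemma}
\label{lem:filling}
Suppose that $q$ is an odd power of $p$. For all $u,v\in\bF_q$ there exists $x\in\overline{\bF}_q$ with $g_0(x)=u$ and $g_1(x)=v$.
\end{lemma}

\begin{proof}
We need an $x$ for which the product in \eqref{eqn:dickson}, evaluated at $(X,Y)=(x,x^q)$, equals $Z^{\ell^2}-vZ^\ell+uZ$.

Suppose first that $u\neq0$. This polynomial is then separable, and its roots form a two-dimensional $\bF_\ell$-vector space $V$ that is stable under $x\mapsto x^q$. It suffices to find $x\in V$ such that $x$ and $x^q$ are linearly independent over $\bF_\ell$. Assume that there is none, and choose a basis $x_1,x_2$ of $V$. Then $x_i^q=\lambda_ix_i$ with $\lambda_i\in\bF_\ell^\times$. The same assumption applied to $x_1+\gamma x_2$ gives $\gamma^q\lambda_2=\gamma\lambda_1$ for all $\gamma\in\bF_\ell$. Taking $\gamma=1$ shows that $\lambda_1=\lambda_2$, and hence $\gamma^q=\gamma$ for all $\gamma\in\bF_\ell$. This means that $\bF_{p^2}\subset\bF_q$, a contradiction.

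Now suppose that $u=0$. Choose $w\in\bF_q$ with $w^\ell=v$, and choose $x$ with $x^{\ell-1}=w$. Then $(x^q)^{\ell-1}=x^{\ell-1}$, so $x^q\in\bF_\ell x$. The product in \eqref{eqn:dickson} becomes
$$
    \prod_{\alpha\in\bF_\ell}(Z-\alpha x)^\ell=(Z^\ell-wZ)^\ell=Z^{\ell^2}-vZ^\ell .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\ref{gap:lower}]
Take $f=g_1^p+tg_0^p$. It is monic of degree
$$
    p(\ell-1)(\ell q+1)+1<p\ell^2q=p^5q .
$$
Every element of $\bF_q$ is a $p$-th power, so every member of $f+A_2$ has the form
$$
    f-v^p-u^pt=(g_1-v)^p+t(g_0-u)^p,\qquad u,v\in\bF_q .
$$
By Lemma~\ref{lem:filling}, some prime $P$ divides both $g_1-v$ and $g_0-u$. This member is then divisible by $P^p$.
\end{proof}

\section{Squarefree values of polynomials}
\label{sect:values}

In this section, implied constants may depend on $q$ and on the fixed polynomials $F$, $G_1$ and $G_2$. A \emph{box} of \emph{modulus} $Q\neq0$ and \emph{side} $m$ is a set
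$$
    \cB=\prod_{i=1}^N(b_i+QA_m)\subset A^N .
$$
We say that it has \emph{height} at most $n$ if $m+\deg Q\leq n$ and $\deg b_i\leq n$ for all $i$. The following facts about such a box, with $m\geq1$, will be used repeatedly:
\begin{itemize}
\item A fixed nonzero polynomial $R\in A[y_1,\dots,y_N]$ vanishes on a proportion $O(q^{-m})$ of $\cB$, and its nonzero values on $\cB$ have degree $O(n)$.
\item If $P\nmid Q$ and $s\leq\min(m,\deg P)$, then each class modulo $P$ contains a proportion at most $q^{-s}$ of $b_i+QA_m$.
\end{itemize}

\subsection{Large prime divisors}

We begin with a form of the sieve of Ekedahl \cite{Eke91} and Poonen \cite{Poo03}; compare also \cite{Lan15,CE21}. We include the proof because we need uniformity in the box.

\begin{lemma}
\label{lem:ekedahl}
Let $G_1,G_2\in\bF_q[t,y_1,\dots,y_N]$ be nonzero and coprime.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ek:local} They have $O(|P|^{N-2})$ common zeros in $(A/P)^N$.
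\item\label{ek:global} Let $\cB$ be a box of modulus $Q$, side $m$ and height at most $n$, and let $1\leq s\leq m$. The proportion of $a\in\cB$ for which some $P\nmid Q$ of degree at least $s$ divides both $G_1(a)$ and $G_2(a)$ is $O\big((n/s)q^{-s}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$, no prime divides both polynomials. Let $N\geq1$. We may assume that $G_1$ and $G_2$ are irreducible and, by the induction hypothesis, that $G_1$ involves $y_N$. Write $y'=(y_1,\dots,y_{N-1})$ and $a=(a',a_N)$.

By Gauss's lemma, the ideal $(G_1,G_2)$ contains a nonzero $R\in A[y']$. The coefficients of $G_1$ as a polynomial in $y_N$ have no common factor. So, for each irreducible factor $R_i$ of $R$, we can choose a coefficient $\gamma_i$ that is coprime to $R_i$.

Suppose that $P$ divides $G_1(a)$ and $G_2(a)$. Then $P$ divides $R_i(a')$ for some $i$. The case in which $P$ also divides $\gamma_i(a')$ is covered by the induction hypothesis. In the remaining case, $G_1(a',y_N)$ is nonzero modulo $P$, so $a_N$ lies in one of $O(1)$ classes modulo $P$ determined by $a'$.

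Part \ref{ek:local} follows because $R$ has $O(|P|^{N-2})$ zeros in $(A/P)^{N-1}$, the finitely many primes dividing $R$ being absorbed in the constant. For part \ref{ek:global}, discard the proportion $O(q^{-m})$ of points with $R(a')=0$. For any other $a'$, only $O(n/s)$ primes of degree at least $s$ divide $R(a')$. Each of these accounts for a proportion $O(q^{-s})$ of the values of $a_N$.
\end{proof}

\begin{prop}
\label{prop:tail}
Let $F\in\bF_q[t,y_1,\dots,y_N]$ be squarefree.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{tail:local} There is an integer $K\geq1$ such that $\rho(P^2)\leq K|P|^{2N-2}$ for all $P$.
\item\label{tail:global} Let $\cB$ be a box of modulus $Q$, side $m\geq1$ and height at most $n$. The proportion of $a\in\cB$ for which $P^2\mid F(a)$ for some $P\nmid Q$ with $\deg P>m/2$ is $O\big((n/m)q^{-m/2}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\partial_i=\partial/\partial y_i$. We claim that $P^2\mid F(a)$ implies one of the following:
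\begin{enumerate}[label=(\Roman*)]
\item\label{type:strong} $P$ divides $G_1(a)$ and $G_2(a)$, where $(G_1,G_2)$ is one of finitely many coprime pairs depending only on $F$;
\item\label{type:weak} $P^2\mid G(a)$ and $P\nmid(\partial_iG)(a)$ for some irreducible factor $G$ of $F$ and some $i$.
\end{enumerate}
If $P$ divides the values of two distinct irreducible factors of $F$, then \ref{type:strong} holds. Otherwise $P^2\mid G(a)$ for an irreducible factor $G$. Suppose that \ref{type:weak} fails, so that $P$ divides every $(\partial_iG)(a)$. Since $P$ divides the derivative of $G(a)\in A$, the chain rule shows that it also divides $(\partial G/\partial t)(a)$. As $G$ is irreducible and $\bF_q$ is perfect, one of the $N+1$ partial derivatives of $G$ is nonzero. That derivative is coprime to $G$, so \ref{type:strong} holds. This proves the claim.

By Lemma~\ref{lem:ekedahl}\ref{ek:local}, there are $O(|P|^{2N-2})$ classes modulo $P^2$ of type \ref{type:strong}. For type \ref{type:weak}, fix all coordinates other than $a_i$ modulo $P^2$. Hensel's lemma then leaves $O(1)$ choices for $a_i$. This proves \ref{tail:local}.

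For \ref{tail:global}, put $s=\lceil m/2\rceil$. Lemma~\ref{lem:ekedahl}\ref{ek:global} handles type \ref{type:strong}. For type \ref{type:weak}, discard the proportion $O(q^{-m})$ of points with $G(a)=0$. Fix the coordinates other than $a_i$ and consider
$$
    \widetilde G(t,y)=G(t,a_1,\dots,a_{i-1},\,b_i+Qy,\,a_{i+1},\dots,a_N).
$$
It has degree $O(n)$ in $t$ and $O(1)$ in $y$, and $\widetilde G_y$ is $Q$ times the corresponding specialization of $\partial_iG$. Since $P\nmid Q$ and $A_m\subset A_{2s}$, Corollary~\ref{cor:tangency} applies with $r=2$. It leaves $O(nq^s/s)$ of the $q^m$ values of $a_i$, which is a proportion $O\big((n/m)q^{-m/2}\big)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:values}}

From now on, $d$ denotes a monic squarefree polynomial, $\omega(d)$ its number of prime factors, and $\mu$ the M\"obius function of $A$, with $\mu(0)=0$. Put $\delta(d)=\rho(d^2)/|d|^{2N}$. This function is multiplicative, and $\delta(d)\leq K^{\omega(d)}|d|^{-2}$ by Proposition~\ref{prop:tail}\ref{tail:local}. Since $K^{\omega(d)}$ counts the ordered factorizations of $d$ into $K$ monic factors,
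\begin{equation}
\label{eqn:delta}
    \sum_{\deg d=j}\delta(d)\leq(j+1)^{K-1}q^{-j}.
\end{equation}

\begin{lemma}
\label{lem:truncation}
Let $z\in A$ and $L\geq0$. Then
$$
    \bigg|\mu(z)^2-\sum_{d^2\mid z,\ \deg d\leq L}\mu(d)\bigg|
$$
is at most the number of $d$ with $d^2\mid z$ and $\deg d\leq L$ for which there is a prime $P\nmid d$ satisfying $P^2\mid z$ and $\deg P>L-\deg d$.
\end{lemma}

\begin{proof}
If $z$ is squarefree, the displayed quantity is zero. Otherwise, fix a prime $P$ with $P^2\mid z$. For $d$ coprime to $P$, the terms of the sum indexed by $d$ and $dP$ cancel, unless $\deg(dP)>L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $\cB=\prod_i(f_i+A_m)$. We average Lemma~\ref{lem:truncation} over $a\in\cB$, with $z=F(a)$ and $L=m/2$.

Suppose that $\deg d=j\leq m/2$. The points $a\in\cB$ with $d^2\mid F(a)$ form $\rho(d^2)$ disjoint boxes of modulus $d^2$, side $m-2j$ and height at most $n$. Together they make up a proportion $\delta(d)$ of $\cB$. By \eqref{eqn:delta}, the truncated sum therefore has average
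$$
    \sum_{\deg d\leq m/2}\mu(d)\delta(d)=c_F+O\big(m^{K-1}q^{-m/2}\big).
$$
In each of these smaller boxes, Proposition~\ref{prop:tail}\ref{tail:global} bounds the proportion of points with $P^2\mid F(a)$ for some $P\nmid d$ of degree greater than $m/2-j$ by $O(nq^{j-m/2})$. This bound is trivially true when $m=2j$. Hence the error in Lemma~\ref{lem:truncation} has average
$$
    \ll\sum_{j\leq m/2}(j+1)^{K-1}q^{-j}\cdot nq^{j-m/2}\ll n\,m^Kq^{-m/2}.
$$
This proves the first assertion.

For the second, suppose that $q^m/(n/\log n)^2\to\infty$. Then $m\to\infty$ and $m\gg\log n$, so $(n/m)q^{-m/2}\to0$. Fix an integer $M$. For large $m$, the Chinese remainder theorem shows that the proportion of $a\in\cB$ with $P^2\nmid F(a)$ for all $P$ of degree at most $M$ is $\prod_{\deg P\leq M}(1-\delta(P))$. The primes with $M<\deg P\leq m/2$ remove a further proportion of at most $\sum_{\deg P>M}\delta(P)\ll q^{-M}$. The larger primes remove a proportion $o(1)$, by Proposition~\ref{prop:tail}\ref{tail:global}. Letting $M\to\infty$ gives $\sigma\to c_F$.
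\end{proof}

\subsection{Prime arguments}

Lando \cite{Lan15} found the density of primes at which a polynomial in one variable takes a squarefree value. We conclude by giving his formula an error term whose exponent is independent of the characteristic. Let $\varphi(d^2)=\#(A/d^2)^\times$, and let $\rho^*(d^2)$ be the number of zeros of $F$ in $(A/d^2)^\times$.

\begin{cor}
\label{cor:primes}
Let $F\in\bF_q[t,y]$ be squarefree and let $\varepsilon>0$. The number of primes $a$ of degree $m$ for which $F(a)$ is squarefree is
$$
    \frac{q^m}{m}\prod_P\left(1-\frac{\rho^*(P^2)}{\varphi(P^2)}\right)+O_\varepsilon\big(q^{(3/4+\varepsilon)m}\big).
$$
\end{cor}

\begin{proof}
Sum Lemma~\ref{lem:truncation} over the primes $a$ of degree $m$, with $z=F(a)$ and $L=m/4$. By Weil's Riemann hypothesis, for $\deg d\leq L$ each invertible class modulo $d^2$ contains $q^m/(m\varphi(d^2))+O(q^{m/2})$ of these primes, uniformly in $d$; see the proof of \cite[Theorem~4.8]{Ros02}. The other classes contain none. By \eqref{eqn:delta}, the truncated sum contributes
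$$
    \frac{q^m}{m}\sum_{\deg d\leq L}\mu(d)\frac{\rho^*(d^2)}{\varphi(d^2)}+O\big(m^Kq^{3m/4}\big).
$$
Since $\rho^*(d^2)/\varphi(d^2)\leq(2K)^{\omega(d)}|d|^{-2}$, extending this sum to all $d$ changes the expression by $O(m^{2K}q^{3m/4})$.

To bound the error in Lemma~\ref{lem:truncation}, we let $a$ run over the whole of $t^m+A_m$. Fix $d$ of degree $j\leq L$, and consider one of the $\rho(d^2)$ boxes of modulus $d^2$ on which $d^2\mid F(a)$. The primes $P\nmid d$ with $L-j<\deg P\leq m/2-j$ account for a proportion at most $\sum_{\deg P>L-j}\delta(P)\ll q^{j-L}$ of this box. The larger primes account for a proportion $O(mq^{j-m/2})$, by Proposition~\ref{prop:tail}\ref{tail:global}. Summing over $d$ with \eqref{eqn:delta} gives a total of $O(m^{K+1}q^{3m/4})$.
\end{proof}

\end{document}
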